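\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\iS}[1]{\int_{\Sp}{#1}\,d\sigma}
\newcommand{\iB}[1]{\frac1\pi\int_{B_R}{#1}\,dx}
\newcommand{\db}{\bar\partial}
\newcommand{\Lap}{\Delta_{\Sp}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf The Moser-Trudinger-Onofri inequality as a sum of two squares}
\vskip 1cm

\begin{quote}\small
{\bf Abstract.} We give a short proof of the sharp Moser-Trudinger-Onofri inequality on the two-dimensional sphere. After solving one linear Poisson equation, we write the difference of the two sides as the integral of two squares, using Lagrange's identity in $\CC^2$ and Stokes' formula. No symmetrization, compactness, mass transportation, flow or auxiliary functional inequality is involved. The optimal functions are read off from the squares.

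\hspace*{12pt}The rigidity theorem and the integral remainder term of J.~Dolbeault, M.J.~Esteban and G.~Jankowiak are then recovered with two more integrations by parts.
\end{quote}

\noindent{\bf Mathematics Subject Classification:} 26D10; 46E35; 58J60; 35K55.

\section{Introduction}\label{Sec:Intro}

The subject of this note is the Moser-Trudinger-Onofri inequality, which we call the \emph{Onofri inequality}. Two of its forms are relevant here.
\begin{description}
\item[$\triangleright$] On the unit sphere $\Sp\subset\R^3$, with its uniform probability measure $d\sigma$:
\begin{equation}\label{Onofri}
\log\left(\iS{e^v}\right)\le\frac14\iS{|\nabla v|^2}+\iS v\quad\forall\,v\in\mathrm H^1(\Sp)\,.
\end{equation}
\item[$\triangleright$] On the plane, with $d\mu=\frac1\pi\,(1+|x|^2)^{-2}\,dx$:
\[
\log\left(\int_{\R^2}e^v\,d\mu\right)\le\frac1{16\,\pi}\int_{\R^2}|\nabla v|^2\,dx+\int_{\R^2}v\,d\mu\,.
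\]
\end{description}
The stereographic projection from the North Pole $\mathrm N$ turns the first form into the second one, term by term. We use the same letter for a function on $\Sp$ and for its expression in the coordinate $z=x_1+i\,x_2$. With
\[
\mathcal G_\lambda[v]:=\frac14\iS{|\nabla v|^2}+\lambda\left[\iS v-\log\left(\iS{e^v}\right)\right],
\]
Inequality~\eqref{Onofri} says that $\mathcal G_1\ge0$.

Our proof rests on one observation. Let $\partial=\partial/\partial z$. If $h>0$ and $T:\CC\to\CC$ are related by the \emph{linear} equation $\partial(h\,T)=h^2$, then the Cauchy-Schwarz inequality in $\CC^2$ gives
\begin{equation}\label{Key}
\det DT\le|\partial T|^2=|h-T\,\partial\log h|^2\le\big(1+|T|^2\big)\,\big(h^2+|\partial\log h|^2\big)\,.
\end{equation}
Take $h=e^{v/2}/(1+|z|^2)$ with $\iS{e^v}=1$, divide by $1+|T|^2$ and integrate over a large disc. The Jacobian contributes only a boundary term, and what is left in the limit is~\eqref{Onofri}.

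\section{A review of earlier proofs}\label{Sec:Review}

Up to an additive constant, \eqref{Onofri} is due to \citet{Moser}. The sharp form was found by \citet{Onofri}, who combined conformal invariance with an improved inequality of \citet{Aubin}. Other variational proofs appear in \citet{Hong} and \citet{OPS}. \citet{CL} and \citet{Beckner} reach the inequality through sharp inequalities of Hardy-Littlewood-Sobolev type, and \citet{Rubinstein} through energy functionals of K\"ahler geometry. It is also a limit of the interpolation inequalities of \citet{BVV} and \citet{Beckner}; see \citet{Fontenas} for the \emph{carr\'e du champ} point of view.

These approaches are surveyed by \citet{DEJ}, whose notation we follow. That paper adds a mass transportation proof for radial functions and several remainder terms. Its two theorems are a rigidity result (Section~7.1 there) and a reinforcement of~\eqref{Onofri} by an integral along a nonlinear flow (Section~7.3 there). Both are extended to surfaces in \citet{DEJ2}.

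The most direct proofs that we know are the following three. \citet{Ghigi} symmetrizes and then applies the Pr\'ekopa-Leindler inequality. \citet{LZ} symmetrize, show that a one-dimensional constrained problem has a minimizer, and integrate its Euler-Lagrange equation. \citet{ABG} avoid symmetrization by adapting the method of \citet{CNV}, which rests on Brenier's theorem and on the Monge-Amp\`ere equation.

The last proof is the closest to ours. It also bounds from below the Dirichlet integral of $\log h$ on large discs by means of a map of the plane, and the expansion of this integral in Lemma~\ref{Lem:Energy} is essentially the one found in \citet{LZ}, \citet{DEJ} and \citet{ABG}. The difference is that our map is not required to transport any measure, to be injective, or to have a nonnegative Jacobian. For this reason it can be written down explicitly.

Several ideas are borrowed. Replacing a transport map by the solution of a linear equation is the principle of the proof of the isoperimetric inequality in \citet{Cabre}. Splitting an energy into squares and a Jacobian goes back to \citet{BP} and \citet{Bogomolny}. The form of $T$ was suggested by the functional of \citet{Donaldson} for the extension $0\to\mathcal O(-1)\to\mathcal O^2\to\mathcal O(1)\to0$ over the Riemann sphere, although nothing from that theory is used. To our knowledge, the proof of~\eqref{Onofri} by~\eqref{Key} and the identity of Proposition~\ref{Prop:Identity} are new.

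\medskip Apart from the density of smooth functions in $\mathrm H^1(\Sp)$, the tools needed for~\eqref{Onofri} are:
\begin{enumerate}
\item[(T1)] The Poisson equation: if $g\in C^\infty(\Sp)$ has zero average, then $\Lap\phi=g$ has a solution $\phi\in C^\infty(\Sp)$, unique up to a constant. It is obtained by dividing the spherical harmonic component of degree $\ell\ge1$ of $g$ by $-\,\ell\,(\ell+1)$.
\item[(T2)] Stokes' formula on a disc.
\end{enumerate}
Two integrals are evaluated in Section~\ref{Sec:Prelim}. The Onofri inequality and its equality cases (Theorem~\ref{Thm:Main}) are proved in Section~\ref{Sec:Main}. Section~\ref{Sec:Flow}, which is not needed for Theorem~\ref{Thm:Main}, recovers the two theorems of \citet{DEJ}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Complex notation}

Let $\partial=\frac12\,(\partial_1-i\,\partial_2)$, $\db=\frac12\,(\partial_1+i\,\partial_2)$, $B_R=\{|z|<R\}$ and $h_0(z):=(1+|z|^2)^{-1}$. The Jacobian of a map $T:\CC\to\CC$ is $\det DT=|\partial T|^2-|\db T|^2$, and
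\[
\db\log h_0=-\,z\,h_0\,,\quad\partial(z\,h_0)=h_0^2\,.
\]
The metric of $\Sp$ is $4\,h_0^2\,|dz|^2$, so that, for real valued $v$,
\[
d\sigma=\frac1\pi\,h_0^2\,dx\,,\quad\partial\db v=h_0^2\,\Lap v\,,\quad\iS{|\nabla v|^2}=\frac1\pi\int_\CC|\partial v|^2\,dx\,.
\]
Near $\mathrm N$, a smooth coordinate on the sphere is $\zeta=1/z$.

\subsection{Two integrals on large discs}

\begin{Lem}\label{Lem:Energy}
Let $v\in C^\infty(\Sp)$, $h=e^{v/2}\,h_0$ and $c=e^{-v(\mathrm N)/2}$. As $R\to\infty$,
\[
\iB{|\partial\log h|^2}=\frac14\iS{|\nabla v|^2}+\iS v-1+\log(c^2R^2)+o(1)\,.
\]
\end{Lem}
\begin{proof}
With $z=r\,e^{i\theta}$, we have
\[
|\partial\log h|^2=\big|\tfrac12\,\partial v-\bar z\,h_0\big|^2=\tfrac14\,|\partial v|^2-\tfrac12\,h_0\,r\,\partial_rv+r^2\,h_0^2\,.
\]
The first term contributes $\frac14\iS{|\nabla v|^2}+o(1)$. After an integration by parts in $r$, the second one contributes
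\[
-\,\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^R\frac{r^2}{1+r^2}\,\partial_rv\,dr\,d\theta=\iS v-v(\mathrm N)+o(1)\,.
\]
The third one contributes $\int_0^{R^2}s\,(1+s)^{-2}\,ds=\log R^2-1+o(1)$.
\end{proof}

\begin{Lem}\label{Lem:Jacobian}
Let $T:\CC\to\CC$ be smooth, and assume that $T(z)/z$ extends smoothly to $\mathrm N$ with value $c>0$. As $R\to\infty$,
\[
\iB{\frac{\det DT}{1+|T|^2}}=\log(c^2R^2)+o(1)\,.
\]
\end{Lem}
\begin{proof}
The form
\[
\alpha:=\frac{\log(1+|y|^2)}{2\,|y|^2}\,(y_1\,dy_2-y_2\,dy_1)=\frac12\,\log(1+|y|^2)\,d\arg y
\]
is smooth on all of $\R^2$, and $d\alpha=(1+|y|^2)^{-1}\,dy_1\wedge dy_2$. By Stokes' formula applied to $T^*\alpha$, the quantity to be computed is
\[
\frac1{2\pi}\int_{|z|=R}\log(1+|T|^2)\,d\arg T\,.
\]
Since $T/z$ is a smooth function of $\zeta$ near $0$, on the circle $|\zeta|=1/R$ we have $\log(1+|T|^2)=\log(c^2R^2)+O(1/R)$ and $d\arg T=\big(1+O(1/R)\big)\,d\theta$.
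\end{proof}

\section{A proof of the inequality based on the Poisson equation}\label{Sec:Main}

\subsection{The two squares}

Take $v\in C^\infty(\Sp)$ with $\iS{e^v}=1$. By (T1) there is a real valued $\phi\in C^\infty(\Sp)$ such that $\Lap\phi=e^v-1$. We set
\begin{equation}\label{Def:T}
h:=e^{v/2}\,h_0\quad\mbox{and}\quad T:=\frac{z\,h_0+\db\phi}h\,.
\end{equation}

\begin{Prop}\label{Prop:Identity}
For such a function $v$, we have
\begin{equation}\label{Identity}
\frac14\iS{|\nabla v|^2}+\iS v=\frac1\pi\int_\CC\frac{|\db T|^2+\big|\db\big(\phi+\frac v2\big)\big|^2}{1+|T|^2}\,dx\,.
\end{equation}
\end{Prop}
\begin{proof}
Let $p:=\partial\log h$. Since $\partial(h\,T)=h_0^2+h_0^2\,(e^v-1)=h^2$ and $\bar p=\frac12\,\db v-z\,h_0$, we have
\begin{equation}\label{FirstOrder}
h-T\,p=\partial T\quad\mbox{and}\quad\bar p+h\,T=\db\big(\phi+\tfrac v2\big)\,.
\end{equation}
Lagrange's identity $(1+|T|^2)\,(h^2+|p|^2)=|h-T\,p|^2+|\bar p+h\,T|^2$ therefore reads
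\[
h^2+|\partial\log h|^2-\frac{\det DT}{1+|T|^2}=\frac{|\db T|^2+\big|\db\big(\phi+\frac v2\big)\big|^2}{1+|T|^2}\,.
\]
We integrate over $B_R$, divide by $\pi$ and let $R\to\infty$. The first term tends to $\iS{e^v}=1$, and the second one is given by Lemma~\ref{Lem:Energy}. For the third one, $\db\phi=-\,\bar\zeta^2\,\partial_{\bar\zeta}\phi$ shows that
\[
\frac Tz=e^{-v/2}\,\Big(1-(1+|\zeta|^2)\,\bar\zeta\,\partial_{\bar\zeta}\phi\Big)
\]
is smooth near $\mathrm N$, with value $c=e^{-v(\mathrm N)/2}$, so that Lemma~\ref{Lem:Jacobian} applies. The two terms $\log(c^2R^2)$ cancel, and~\eqref{Identity} follows by monotone convergence.
\end{proof}

\subsection{Optimal constant and optimal functions}

\begin{theorem}\label{Thm:Main}
Inequality~\eqref{Onofri} holds for every $v\in\mathrm H^1(\Sp)$. There is equality if and only if, up to an additive constant,
\begin{equation}\label{Optimal}
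v(z)=2\,\log\frac{c\,(1+|z|^2)}{1+c^2\,|z-a|^2}
\end{equation}
for some $c>0$ and $a\in\CC$. In particular, the constant $\frac14$ cannot be lowered.
\end{theorem}
\begin{proof}
\emph{The inequality.} Adding a constant to $v$ does not change $\mathcal G_1[v]$, so~\eqref{Identity} proves~\eqref{Onofri} for smooth functions. For $v\in\mathrm H^1(\Sp)$, take smooth functions converging to $v$ in $\mathrm H^1(\Sp)$ and almost everywhere, and apply Fatou's lemma.

\emph{The equality cases.} Suppose that $\mathcal G_1[v]=0$ and $\iS{e^v}=1$. Being a minimizer, $v$ is a weak solution of $-\frac12\,\Lap v+1=e^v$. By~\eqref{Onofri} applied to $2\,v$, we have $e^v\in\mathrm L^2(\Sp)$ and hence $v\in\mathrm H^2(\Sp)$. As $\mathrm H^k(\Sp)$ is a Banach algebra for $k\ge2$, iteration shows that $v$ is smooth. Both squares in~\eqref{Identity} then vanish. By the first one, $T$ is entire, and since $T/z\to c$ at infinity, $T=c\,(z-a)$. By the second one and~\eqref{FirstOrder}, $p=-\,h\,\bar T$ and $c=\partial T=h\,(1+|T|^2)$. This is~\eqref{Optimal}.

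Conversely, the function~\eqref{Optimal} is smooth on $\Sp$, and $h=c/(1+c^2\,|z-a|^2)$ satisfies $\db\log h=-\,c\,(z-a)\,h$ and $\partial\db\log h=-\,h^2$. The last equation means that $\Lap(-v/2)=e^v-1$. Hence $\iS{e^v}=1$, we may take $\phi=-\,v/2$, and~\eqref{FirstOrder} gives $T=c\,(z-a)$. Both squares vanish.

Since equality holds for some nonconstant functions, $\frac14$ is optimal.
\end{proof}

The second square in~\eqref{Identity} also occurs, without the weight $(1+|T|^2)^{-1}$, in the duality identity of \citet[Section~5]{DEJ}. There the remaining term is the deficit of the logarithmic Hardy-Littlewood-Sobolev inequality, whose sign has to be known beforehand. Here the remaining term is a square as well.

\section{Rigidity and the remainder term along a nonlinear flow}\label{Sec:Flow}

Let $\lambda\in(0,1]$. For a smooth function $f$ on $\Sp$, consider the trace-free tensors
\[
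\mathrm Lf:=\operatorname{Hess}f-\tfrac12\,\Lap f\;\mathrm{Id}\,,\quad\mathrm Mf:=\nabla f\otimes\nabla f-\tfrac12\,|\nabla f|^2\,\mathrm{Id}\,,
\]
and the functional of \citet[Section~7.3]{DEJ},
\[
\mathcal R_\lambda[f]:=\frac12\iS{\Big(\big\|\mathrm Lf-\tfrac12\,\mathrm Mf\big\|^2+(1-\lambda)\,|\nabla f|^2\Big)\,e^{-f/2}}\,.
\]
The next identity is the one behind \citet{DEJ,DEJ2}. Its proof becomes short if one takes the divergence of the trace-free tensor, in the manner of \citet{Obata}.

\begin{Lem}\label{Lem:Dissipation}
For $f\in C^\infty(\Sp)$ and $E:=-\frac12\,\Lap f+\lambda-\lambda\,e^f$, we have
\[
\iS{E\;e^{-f}\,\Lap\big(e^{f/2}\big)}=-\,\mathcal R_\lambda[f]\,.
\]
\end{Lem}
\begin{proof}
Put $w=e^{-f/2}$ and $Q=\mathrm Lf-\frac12\,\mathrm Mf$, so that
\[
\nabla w=-\tfrac12\,w\,\nabla f=-\,e^{-f}\,\nabla\big(e^{f/2}\big)\quad\mbox{and}\quad\mathrm Lw=-\tfrac12\,w\,Q\,.
\]
We have $\div\mathrm Mf=\Lap f\,\nabla f$ and, the curvature being $1$, $\div\mathrm Lf=\frac12\,\nabla\Lap f+\nabla f$. Hence
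\[
e^f\,\nabla\big(e^{-f}E\big)=-\tfrac12\,\nabla\Lap f+\tfrac12\,\Lap f\,\nabla f-\lambda\,\nabla f=(1-\lambda)\,\nabla f-\div Q\,.
\]
Integrating by parts twice, and using that $Q$ is trace-free, we find
\begin{align*}
\iS{E\;e^{-f}\,\Lap\big(e^{f/2}\big)}&=\iS{\big((1-\lambda)\,\nabla f-\div Q\big)\cdot\nabla w}\\
&=\iS{\big((1-\lambda)\,\nabla f\cdot\nabla w+Q:\mathrm Lw\big)}=-\,\mathcal R_\lambda[f]\,.\qedhere
\end{align*}
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{Thm:Rigidity}
Let $f\in\mathrm H^1(\Sp)$ solve $-\frac12\,\Lap f+\lambda=\lambda\,e^f$. If $\lambda\in(0,1)$, then $f=0$. If $\lambda=1$, then $f(\omega)=-\,2\,\log(A+b\cdot\omega)$ for all $\omega\in\Sp$, with $b\in\R^3$ and $A>|b|$.
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{Thm:Main}, $f$ is smooth, and Lemma~\ref{Lem:Dissipation} gives $\mathcal R_\lambda[f]=0$. If $\lambda<1$, then $f$ is constant, and the equation forces $f=0$. If $\lambda=1$, then $w=e^{-f/2}$ satisfies $\mathrm Lw=0$. Taking the divergence, we see that $\frac12\,\Lap w+w$ is a constant $A$. Thus $w-A$ is a spherical harmonic $b\cdot\omega$ of degree one, and $A>|b|$ because $w>0$.
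\end{proof}

Up to an additive constant, every critical point of $\mathcal G_\lambda$ solves this equation. For functions of the height $\omega_3$ alone we recover the theorem of \citet[Section~7.1]{DEJ}: when $\lambda=1$, $e^{-f/2}$ is affine in $\omega_3$, that is, $f''=\frac12\,|f'|^2$.

\subsection{The nonlinear flow}

Consider the equation
\begin{equation}\label{Flow}
\frac{\partial f}{\partial t}=e^{-f}\,\Lap\big(e^{f/2}\big)=\tfrac12\,|\nabla f|^2\,e^{-f/2}-\Lap\big(e^{-f/2}\big)\,,
\end{equation}
which is the fast diffusion equation $\partial_t\rho=\Lap\sqrt\rho$ for $\rho=e^f$. In \citet[Section~7.3]{DEJ} the right-hand side is printed with the opposite sign. That equation would be backward parabolic, and by Lemma~\ref{Lem:Dissipation} the relation $\frac d{dt}\mathcal G_\lambda=-\,\mathcal R_\lambda$ used there corresponds to the sign in~\eqref{Flow}.

As in that paper, the solution is assumed to be given. By a solution we mean a function which is smooth for $t>0$ and attains its initial datum in $\mathrm H^1(\Sp)$. Limits of such solutions are treated after the proof.

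\begin{theorem}\label{Thm:Flow}
Let $v\in\mathrm L^1(\Sp)$ with $\nabla v\in\mathrm L^2(\Sp)$, and let $f$ solve~\eqref{Flow} starting from $v-\log\left(\iS{e^v}\right)$. For every $\lambda\in(0,1]$,
\[
\mathcal G_\lambda[v]\ge\int_0^\infty\mathcal R_\lambda[f(t,\cdot)]\,dt\,.
\]
\end{theorem}
\begin{proof}
By Poincar\'e's inequality, $v\in\mathrm H^1(\Sp)$. Theorem~\ref{Thm:Main} shows that
\[
\mathcal G_\lambda[u]=\lambda\,\mathcal G_1[u]+\frac{1-\lambda}4\iS{|\nabla u|^2}\ge0\quad\forall\,u\in\mathrm H^1(\Sp)\,.
\]
It also shows that $e^u$ is bounded in $\mathrm L^2(\Sp)$ when $u$ is bounded in $\mathrm H^1(\Sp)$. Since $|e^{u_1}-e^{u_2}|\le|u_1-u_2|\,(e^{u_1}+e^{u_2})$, the functionals $u\mapsto\iS{e^u}$ and $\mathcal G_\lambda$ are continuous on $\mathrm H^1(\Sp)$.

Along the flow, $\frac d{dt}\iS{e^f}=\iS{\Lap(e^{f/2})}=0$, so that $\iS{e^f}=1$ at all times. Lemma~\ref{Lem:Dissipation} then gives $\frac d{dt}\mathcal G_\lambda[f]=\iS{E\,\partial_tf}=-\,\mathcal R_\lambda[f]$. Therefore
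\[
\int_s^t\mathcal R_\lambda[f(\tau,\cdot)]\,d\tau=\mathcal G_\lambda[f(s,\cdot)]-\mathcal G_\lambda[f(t,\cdot)]\le\mathcal G_\lambda[f(s,\cdot)]
\]
for $0<s<t$. It remains to let $s\to0$ and $t\to\infty$.
\end{proof}

No information on the large time behaviour of $f$ was needed. Let us finally observe that the estimate extends to generalized solutions obtained by regularization. In terms of $w=e^{-f/2}$,
\begin{align*}
\int_0^\infty\mathcal R_\lambda[f]\,dt&=2\int_0^\infty\!\!\iS{\frac{\|\mathrm Lw\|^2+(1-\lambda)\,|\nabla w|^2}w}\,dt\\
&=2\,\sup_{\Phi,X}\int_0^\infty\!\!\iS{w\,\Big(2\div\div\Phi-\|\Phi\|^2-(1-\lambda)\,\big(2\div X+|X|^2\big)\Big)}\,dt\,,
\end{align*}
where $\Phi$ runs over symmetric trace-free tensor fields and $X$ over vector fields, both smooth and compactly supported in $(0,\infty)\times\Sp$. As a supremum of continuous linear functionals of $w$, this expression is lower semicontinuous in $\mathrm L^1_{\rm loc}$. The conclusion of Theorem~\ref{Thm:Flow} thus holds whenever $e^{-f/2}$ is the $\mathrm L^1_{\rm loc}$ limit of $e^{-f_n/2}$, for solutions $f_n$ whose initial data converge in $\mathrm H^1(\Sp)$ to $v-\log\left(\iS{e^v}\right)$.

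\end{document}
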